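\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\rest}{\upharpoonright}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\gtp}{\mathrm{gtp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Large cardinals from tameness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boney and Unger that derives large
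cardinals from tameness and locality in abstract elementary classes. The proof
compares the Galois types of the two ends of a single directed edge, and it does
not need the hypothesis that $\mu^\omega<\kappa$ for all $\mu<\kappa$. For
example, an uncountable cardinal $\kappa$ is almost strongly compact as soon as
$<\kappa$-tameness holds in all AECs with L\"owenheim--Skolem number below
$\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Abstract Elementary Classes (AECs) grew out of the attempt
to carry Morley's categoricity theorem \cite{morley} beyond first-order logic.
One obstacle is that types in an AEC are defined by embeddings instead of
formulas, so two different types may agree on every small part of their domain.
Grossberg and VanDieren called a class \emph{tame} when this does not happen,
and they used tameness to transfer categoricity upward \cite{gv}. Boney then
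showed that large cardinals make the hypothesis automatic.

\begin{fact}[{\cite[Theorem 4.5]{boney}}]
For strongly compact $\kappa$, all AECs with L\"owenheim--Skolem number below
$\kappa$ are $<\kappa$-tame.
\end{fact}

Boney and Unger \cite{bu} proved that large cardinals cannot be avoided here.
Their main theorem is the following statement, with the further hypothesis that
$\mu^\omega<\kappa$ for all $\mu<\kappa$. We give a simpler proof, in which that
hypothesis plays no role.

\begin{theorem*}
Let $\kappa$ be an uncountable cardinal, and consider the AECs $\K$ with
$\LS(\K)<\kappa$.
\begin{enumerate}
\item If they are all $(<\kappa,\kappa)$-tame and $\kappa^{<\kappa}=\kappa$,
then $\kappa$ is almost weakly compact.
\item If they are all $\kappa$-local, then $\kappa$ is almost measurable.
\item If they are all $<\kappa$-tame, then $\kappa$ is almost strongly compact.
\end{enumerate}
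\end{theorem*}

Part (2) goes back to Shelah \cite[Theorem 1.3]{shelah}, who avoids cardinal
arithmetic in that case by an extra coding of the language. The proof in
\cite{bu} generalizes his construction. Equality of types is turned into an
isomorphism between two systems of group actions. The isomorphism selects
finitely many pieces from each partition of a set, countable closure is used to
stabilize the number of pieces, and an ultrafilter is extracted from what
remains. The later equivalences of Lieberman \cite{lieberman} and of Boney and
Lieberman \cite{bl} quote \cite{bu} for this direction, and we know of no other
proof. Herden, Mazari-Armida and Walton \cite{hmw} have recently found non-tame
classes of abelian groups, but the failures of $<\mu$-tameness that they exhibit
have $\mu\leq\LS(\K)$.

Our plan is as follows. Section \ref{sec-lc} observes that a complete
ultrafilter is obtained by selecting one set from each of a family of covers so
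that any two selected sets meet. Section \ref{sec-models} makes the covers into
a structure $M$ and adjoins one directed edge $a\to b$. Section \ref{sec-aec}
defines an AEC in which no vertex is isolated and every path $u\to v\to w$ must
carry a selection. If a selection exists, then the edge extends to a directed
triangle, and rotating the triangle moves $a$ to $b$. If none exists, then no
extension of $M$ has such a path, so $a$ is a source and $b$ is a sink in every
extension. Thus $a$ and $b$ have the same type over $M$ exactly when a selection
exists, and the theorem follows. There are no groups, no analysis of
isomorphisms and no stabilization argument.

The description of ultrafilters by choices from partitions is old; see Galvin
and Horn \cite{gh} and \cite[Remark 2.5]{bu}. For related characterizations of
large cardinals by compactness for colorings, see Feller and Holy \cite{fh}.
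Classes without amalgamation are used by Shelah \cite[\S 2]{shelah} to refute
compactness of types, and Baldwin, Koerwien and Souldatos \cite{bks} obstruct
joint embedding by requiring pairs of points to carry colors. What we believe to
be new is the use of sources and sinks to separate Galois types.

The class in \cite{bu} has amalgamation and ours does not. The theorem does not
ask for it, but Section \ref{sec-ap} shows that nothing is lost: the theorem as
stated above remains true if only AECs with amalgamation are considered. That
section is a streamlined form of the Shelah--Boney--Unger construction, and the
rest of the paper does not depend on it.

We assume only the definition of an AEC, for which see \cite{baldwin}. As usual,
$\LS(\K)$ is infinite and at least the size of the language. Background on large
cardinals can be found in \cite{kanamori}.

\section{Large cardinals}\label{sec-lc}

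All filters are proper. A filter on $D$ \emph{measures} $A\subseteq D$ if it
contains $A$ or $D\setminus A$. A filter on $\kappa$ is \emph{uniform} if its
members have size $\kappa$, and a filter on $\Pow_\kappa\lambda$ is \emph{fine}
if it contains $\{d\mid\gamma\in d\}$ for each $\gamma<\lambda$. We use the
terminology of \cite[Definition 2.1]{bu}.

\begin{definition}
Let $\delta\leq\kappa\leq\lambda$ be cardinals with $\kappa$ uncountable. We
call $\kappa$
\begin{enumerate}
\item \emph{$\delta$-weakly compact} if, given a field of $\kappa$ many subsets
of $\kappa$, some uniform nonprincipal $\delta$-complete filter on $\kappa$
measures all of its members;
\item \emph{$\delta$-measurable} if $\kappa$ carries a uniform $\delta$-complete
ultrafilter;
\item \emph{$(\delta,\lambda)$-strongly compact} if $\Pow_\kappa\lambda$ carries
a fine $\delta$-complete ultrafilter.
\end{enumerate}
We call $\kappa$ \emph{almost weakly compact}, \emph{almost measurable} or
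\emph{almost strongly compact} if the corresponding property holds for all
$\delta<\kappa$ (and all $\lambda\geq\kappa$). The word ``almost'' is dropped if
it holds for $\delta=\kappa$.
\end{definition}

Fix an infinite cardinal $\sigma$ and a nonempty set $D$.

\begin{definition}
A \emph{list} is a sequence $x=\seq{x_\alpha\mid\alpha<\sigma}$ of subsets of
$D$, with repetitions allowed. It \emph{covers} the points and the subsets of
$\bigcup_{\alpha<\sigma}x_\alpha$. A \emph{selector} for a set $\F$ of lists is
a function $c:\F\to\sigma$ such that
\[
x_{c(x)}\cap y_{c(y)}\neq\emptyset\qquad\text{for all }x,y\in\F.
\]
\end{definition}

\begin{claim}\label{point}
If the lists in $\F$ cover a common point $d$, then $\F$ has a selector.
\end{claim}

\begin{proof}
Choose $c(x)$ with $d\in x_{c(x)}$.
\end{proof}

Now let $\A$ be a $\sigma^+$-complete field of subsets of $D$ and let
$\B\subseteq\A$ be nonempty. We write $\F(\A,\B)$ for the set of all lists of
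members of $\A$ that cover some member of $\B$. It contains
$\seq{A,D\setminus A,\emptyset,\emptyset,\dots}$ for each $A\in\A$, so
\begin{equation}\label{size}
|\A|\leq|\F(\A,\B)|\leq|\A|^\sigma .
\end{equation}

\begin{lemma}\label{filter}
If $\F(\A,\B)$ has a selector, then some $\sigma^+$-complete filter on $D$
includes $\B$ and measures every member of $\A$.
\end{lemma}

\begin{proof}
Let $U\subseteq\A$ consist of the selected sets $x_{c(x)}$. Any two members of
$U$ meet, and in particular $\emptyset\notin U$. The constant lists show that
$\B\subseteq U$. For $A\in\A$, the list
$\seq{A,D\setminus A,\emptyset,\emptyset,\dots}$ shows that $U$ contains $A$ or
$D\setminus A$.

Suppose that $A_\alpha\in U$ for $\alpha<\sigma$. The set
$\bigcap_{\alpha<\sigma}A_\alpha$ and the sets $D\setminus A_\alpha$ can be
arranged in a list. This list covers $D$, so one of its entries is in $U$. That
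entry meets every $A_\alpha$, so it is $\bigcap_{\alpha<\sigma}A_\alpha$. Hence
the supersets of members of $U$ form the required filter.
\end{proof}

\section{Model constructions}\label{sec-models}

In this section we attach three structures to a set of lists.

\begin{definition}
The relational language $\Lang_\sigma$ has two sorts $I$ and $V$, and relations
\[
{\to}\subseteq V^2,\qquad R_{\alpha\beta}\subseteq I^2,\qquad
C_\alpha\subseteq V^3\times I\qquad(\alpha,\beta<\sigma).
\]
The elements of $V$ are \emph{vertices} and the pairs $u\to v$ are \emph{edges}.
A \emph{path} is a triple $(u,v,w)$ of vertices, not necessarily distinct, with
$u\to v\to w$.
\end{definition}

Formally, sorts are unary predicates that partition the universe, and a sort may
be empty.

\begin{definition}\label{models}
Let $\F$ be a set of lists, and let $a,b,e$ be three fixed new points. In each
of the following structures $I=\F$, and $R_{\alpha\beta}(x,y)$ holds if and only
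if $x_\alpha\cap y_\beta\neq\emptyset$.
\begin{enumerate}
\item $M_\F$ has no vertices.
\item $N_\F$ has vertices $a,b$ and the single edge $a\to b$. Each $C_\alpha$ is
empty.
\item For a selector $c$ for $\F$, the \emph{triangle} $T_{\F,c}$ has vertices
$a,b,e$ and the three edges $a\to b\to e\to a$. Here $C_\alpha(u,v,w,x)$ holds
if and only if $(u,v,w)$ is a path and $c(x)=\alpha$.
\end{enumerate}
\end{definition}

\begin{claim}\label{rotate}
If $c$ is a selector for $\F$, then $M_\F\subseteq N_\F\subseteq T_{\F,c}$ as
structures, and some automorphism of $T_{\F,c}$ fixes $M_\F$ pointwise and sends
$a$ to $b$.
\end{claim}

\begin{proof}
Both new edges and all three paths of the triangle involve $e$, so deleting $e$
leaves $N_\F$. The rotation $a\mapsto b\mapsto e\mapsto a$ permutes the edges
and permutes the paths. Extended by the identity on $I$, it is therefore an
automorphism.
\end{proof}

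\section{Abstract elementary classes}\label{sec-aec}

We now place these structures in an AEC, compute when $a$ and $b$ have the same
type, and derive the large cardinals.

\begin{definition}
$\K_\sigma$ is the class of $\Lang_\sigma$-structures with the following
properties, ordered by the substructure relation.
\begin{enumerate}
\item[(K1)] Every vertex has an outgoing edge or an incoming edge.
\item[(K2)] If $(u,v,w)$ is a path and $x\in I$, then $C_\alpha(u,v,w,x)$ for
some $\alpha<\sigma$.
\item[(K3)] If $C_\alpha(u,v,w,x)$ and $C_\beta(u,v,w,y)$, then
$R_{\alpha\beta}(x,y)$.
\end{enumerate}
\end{definition}

\begin{claim}\label{aec}
$\K_\sigma$ is an AEC with $\LS(\K_\sigma)=\sigma$, and it contains the
structures of Definition \ref{models}.
\end{claim}

\begin{proof}
All three properties pass to unions of chains. Properties (K2) and (K3) also
pass to substructures, so any subset of a model becomes a submodel once we add
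one neighbor for each of its vertices. As $|\Lang_\sigma|=\sigma$, this gives
the L\"owenheim--Skolem number. The other axioms of an AEC are immediate for the
substructure relation.

The three structures satisfy (K1). In $M_\F$ and $N_\F$, (K2) and (K3) are
vacuous. In $T_{\F,c}$ they say that $c$ is a selector.
\end{proof}

Recall the definition of Galois types in an arbitrary AEC $\K$. Fix $M\in\K$ and
consider the pairs $(z,N)$ with $M\prec_\K N$ and $z\in N$. Take the least
equivalence relation that identifies $(z,N)$ with $(f(z),N')$ whenever
$f:N\to N'$ is a $\K$-embedding fixing $M$ pointwise. This is the transitive
closure of the usual relation ``the two points can be identified in an amalgam
over $M$.'' The class of $(z,N)$ is the \emph{Galois type} $\gtp(z/M;N)$, and
its restriction to $M_0\prec_\K M$ is $\gtp(z/M_0;N)$.

Working in $\K_\sigma$, set
\[
p_\F=\gtp(a/M_\F;N_\F),\qquad q_\F=\gtp(b/M_\F;N_\F).
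\]
The next claim is the heart of the proof.

\begin{claim}\label{types}
$p_\F=q_\F$ if and only if $\F$ has a selector.
\end{claim}

\begin{proof}
If $\F$ has a selector, then $p_\F=q_\F$ by Claim \ref{rotate}.

Suppose that $\F$ has no selector, and let $M_\F\subseteq N\in\K_\sigma$. If $N$
had a path $(u,v,w)$, then by (K2) we could choose $c(x)$ with
$C_{c(x)}(u,v,w,x)$ for each $x\in\F$, and by (K3) $c$ would be a selector. So
$N$ has no path. Together with (K1), this shows that every element of $N$ is of
exactly one of three kinds: a member of $I$, a vertex with an outgoing edge, or
a vertex with an incoming edge. An embedding between two such models $N$ sends
each element to one of the same kind. The kind of an element therefore depends
only on its Galois type over $M_\F$. Since $a$ and $b$ are of different kinds in
$N_\F$, we have $p_\F\neq q_\F$.
\end{proof}

The submodels of $M_\F$ are the structures $M_\G$ for $\G\subseteq\F$. Since
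$N_\G\subseteq N_\F$, the restrictions of $p_\F$ and $q_\F$ to $M_\G$ are $p_\G$
and $q_\G$. So Claim \ref{types}, combined with Claim \ref{point} and Lemma
\ref{filter}, gives the following.

\begin{corollary}\label{summary}
Let $\F=\F(\A,\B)$.
\begin{enumerate}
\item[(a)] If the lists in $\G\subseteq\F$ cover a common point, then
$p_\F\rest M_\G=q_\F\rest M_\G$.
\item[(b)] If $p_\F=q_\F$, then some $\sigma^+$-complete filter on $D$ includes
$\B$ and measures every member of $\A$.
\end{enumerate}
\end{corollary}

Tameness and locality lead from the conclusion of (a) to the hypothesis of (b).

\begin{definition}[{see \cite[Chapter 11]{baldwin}}]
Let $\K$ be an AEC and $\kappa\leq\theta$.
\begin{enumerate}
\item $\K$ is \emph{$(<\kappa,\theta)$-tame} if two Galois types over a model
$M$ of size $\theta$ are equal whenever they agree on all $M_0\prec_\K M$ of
size less than $\kappa$. It is \emph{$<\kappa$-tame} if this holds for all
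$\theta\geq\kappa$.
\item $\K$ is \emph{$\kappa$-local} if two Galois types over the union of a
continuous $\prec_\K$-increasing chain $\seq{M_i\mid i<\kappa}$ are equal
whenever they agree on every $M_i$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $\sigma<\kappa\leq\lambda$ be infinite cardinals.
\begin{enumerate}
\item If $\kappa$ is regular, $\kappa^\sigma=\kappa$ and $\K_\sigma$ is
$(<\kappa,\kappa)$-tame, then $\kappa$ is $\sigma^+$-weakly compact.
\item If $\K_\sigma$ is $\kappa$-local, then some $\sigma^+$-complete
ultrafilter on $\kappa$ contains $[\gamma,\kappa)$ for all $\gamma<\kappa$. In
particular $\cf(\kappa)>\sigma$, and if $\kappa$ is regular, then it is
$\sigma^+$-measurable.
\item If $\K_\sigma$ is $(<\kappa,2^{(\lambda^{<\kappa})})$-tame, then $\kappa$
is $(\sigma^+,\lambda)$-strongly compact.
\end{enumerate}
\end{theorem}

The main theorem is an immediate consequence.

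\begin{proof}[Proof of the theorem in the introduction]
Since $\LS(\K_\sigma)=\sigma$, the hypotheses apply to $\K_\sigma$ for every
infinite $\sigma<\kappa$. In part (1), $\kappa^{<\kappa}=\kappa$ implies that
$\kappa$ is regular and that $\kappa^\sigma=\kappa$. In part (2), Theorem
\ref{main}(2) gives $\cf(\kappa)>\sigma$ for every infinite $\sigma<\kappa$, so
again $\kappa$ is regular. In all three parts, given $\delta<\kappa$, apply
Theorem \ref{main} with $\sigma=\delta+\aleph_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each case we choose $D$, $\A$ and $\B$, and apply Corollary \ref{summary} to
$\F=\F(\A,\B)$.

For (1), let $D=\kappa$ and $\B=\{[\gamma,\kappa)\mid\gamma<\kappa\}$. Since
$\kappa^\sigma=\kappa$, any given field of $\kappa$ many subsets of $\kappa$
extends to a $\sigma^+$-complete field $\A\supseteq\B$ of size $\kappa$. By
\eqref{size}, $M_\F$ has size $\kappa$. Each list in $\F$ covers a final segment
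of the regular cardinal $\kappa$, so any fewer than $\kappa$ of them cover a
common point. By (a) and tameness, $p_\F=q_\F$. The filter given by (b) includes
$\B$, so it is uniform and nonprincipal.

For (2), keep $D$ and $\B$, and let $\A=\Pow(\kappa)$. For $i<\kappa$, let
$\G_i$ consist of the lists that cover $[\gamma,\kappa)$ for some $\gamma<1+i$.
The models $M_{\G_i}$ form a continuous increasing chain with union $M_\F$, and
all lists in $\G_i$ cover the point $i$. By (a) and locality, $p_\F=q_\F$, and
(b) gives the ultrafilter. Some $\cf(\kappa)$ many members of $\B$ have empty
intersection, so $\cf(\kappa)>\sigma$. The members of the ultrafilter are
unbounded, so it is uniform if $\kappa$ is regular.

For (3), let $D=\Pow_\kappa\lambda$ and $\A=\Pow(D)$, and let $\B$ consist of
the sets $B_\gamma=\{d\in D\mid\gamma\in d\}$ for $\gamma<\lambda$. By
\eqref{size}, $M_\F$ has size $2^{(\lambda^{<\kappa})}$. Given $\G\subseteq\F$
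of size less than $\kappa$, choose for each $x\in\G$ an ordinal $\gamma_x$ such
that $x$ covers $B_{\gamma_x}$. Then $\{\gamma_x\mid x\in\G\}$ is a point of $D$
covered by every list in $\G$. By (a) and tameness, $p_\F=q_\F$, and (b) gives a
fine $\sigma^+$-complete ultrafilter.
\end{proof}

\begin{remark}
Theorem \ref{main} corresponds to \cite[Theorem 4.9]{bu}, without the assumption
$\sigma^\omega=\sigma$. The tameness parameters are the same, as
$2^{(\lambda^{<\kappa})}=\sigma^{(\lambda^{<\kappa})}$. The regularity of
$\kappa$ in the first two parts is implicit there, and is used for the same
purpose: to know that small subsets of $\kappa$ are bounded.
\end{remark}

The same argument gives the versions without ``almost''
\cite[Theorems 4.12 and 4.13]{bu}. These assume tameness for the AECs that are
\emph{quasi-essentially below $\kappa$}. Among these are all AECs that consist
of the models of an $L_{\kappa,\omega}$-theory ordered by substructure, so it is
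enough to prove the following.

\begin{theorem}
For each uncountable $\kappa$ there is an $L_{\kappa,\omega}$-theory whose
models, ordered by substructure, form an AEC $\K_{<\kappa}$ with these
properties.
\begin{enumerate}
\item If $\kappa^{<\kappa}=\kappa$ and $\K_{<\kappa}$ is
$(<\kappa,\kappa)$-tame, then $\kappa$ is weakly compact.
\item If $\K_{<\kappa}$ is $<\kappa$-tame, then $\kappa$ is strongly compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Allow the length of a list to be any infinite cardinal $\sigma<\kappa$, and
require $c(x)$ to be less than the length of $x$. For a $\kappa$-complete field
$\A$, the proof of Lemma \ref{filter} then yields a $\kappa$-complete filter.

Add to $\Lang_\kappa$ a predicate $I_\sigma\subseteq I$ for each such $\sigma$.
In Definition \ref{models}, let $I_\sigma$ be the set of lists in $\F$ of length
$\sigma$, and let $R_{\alpha\beta}(x,y)$ mean that $x_\alpha$ and $y_\beta$ are
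defined and meet. The theory consists of (K1), the instances of (K3) for
$\alpha,\beta<\kappa$ and, for each $\sigma$, the sentence (K2) with $I_\sigma$
in place of $I$. The proofs of Claims \ref{rotate}, \ref{aec} and \ref{types}
are unchanged, except that the language now has size $\kappa$.

Now repeat the proofs of parts (1) and (3) of Theorem \ref{main}. In the first,
$\kappa^{<\kappa}=\kappa$ lets us take $\A$ to be $\kappa$-complete and gives
$|\F|=\kappa$. In the second, $|\F|$ is still $2^{(\lambda^{<\kappa})}$.
\end{proof}

\section{The strength of tameness under amalgamation}\label{sec-ap}

If $\G\subseteq\F$ has a selector $c$ and $\F$ has none, then $T_{\G,c}$ and
$N_\F$ have no amalgam over $N_\G$ in $\K_\sigma$. In this section we show that
the large cardinals do not depend on this failure.

\begin{theorem}\label{ap}
For each infinite $\sigma$ there is an AEC $\K^*_\sigma$ with amalgamation and
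$\LS(\K^*_\sigma)=\sigma$ such that Theorem \ref{main} holds with $\K^*_\sigma$
in place of $\K_\sigma$.
\end{theorem}

The class and the use of parity are adapted from \cite{shelah} and \cite{bu},
and the index sort $J$ comes from Baldwin and Shelah \cite{bs}. In place of
countable closure we use the classical argument, going back to Tarski, that a
sufficiently saturated ideal has an atom.

\begin{proof}
\emph{The class.} Let $G$ be the group of finite subsets of $\sigma$ of even
size, under symmetric difference. A member of $\K^*_\sigma$ has sorts $I$, $J$
and $H$, functions $\pi:H\to I$ and $Q:H\to J$, an arbitrary binary relation $R$
on $H$, and a free action of $G$ on $H$ given by unary functions. We require
each \emph{fiber} $\{z\in H\mid\pi(z)=i,\ Q(z)=j\}$, for $(i,j)\in I\times J$,
to be a single orbit. The order is the substructure relation.

The submodels of $N$ are exactly the structures $N[X,Y]$ that consist of sets
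$X\subseteq I$ and $Y\subseteq J$ and the fibers over $X\times Y$. In particular
fibers do not grow in extensions, and $\K^*_\sigma$ is an AEC with
L\"owenheim--Skolem number $\sigma$. To amalgamate $N_1$ and $N_2$ over
$N_0=N_1\cap N_2$, take their union and add a new copy of $G$ as the fiber over
each pair $(i,j)$ that lacks one.

We identify $N[X,\emptyset]$ with $X$. An embedding $f:N\to N'$ fixing $X$
pointwise maps $N[X,\{j\}]$ onto $N'[X,\{f(j)\}]$. So the isomorphism type of
$N[X,\{j\}]$ over $X$ depends only on $\gtp(j/X;N)$.

\emph{The types.} Given $\A$ and $\B$, let $\F^*$ be the set of lists
$x\in\F(\A,\B)$ with $x_\alpha\cap x_\beta=\emptyset$ whenever
$\alpha\neq\beta$. It also satisfies the bounds \eqref{size}. Define $N$ by
\[
I=\F^*,\qquad J=\{0,1\},\qquad H=\F^*\times[\sigma]^{<\omega},
\]
with $\pi(x,s)=x$, $Q(x,s)=|s|\bmod 2$ and
$g\cdot(x,s)=(x,s\mathbin{\triangle}g)$. Let $(x,s)\mathrel{R}(y,t)$ hold if and
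only if
\[
x_\alpha=y_\beta\ \Longrightarrow\ (\alpha\in s\Leftrightarrow\beta\in t)
\qquad\text{for all }\alpha,\beta<\sigma .
\]
Set $p=\gtp(0/\F^*;N)$ and $q=\gtp(1/\F^*;N)$. We verify (a) and (b) of
Corollary \ref{summary} for these types. The proof of Theorem \ref{main} then
applies with $\F^*$ in place of $\F$.

\emph{Proof of} (a). Suppose that the lists in $\G\subseteq\F^*$ cover $d$, and
let $c(x)$ be the unique $\alpha$ with $d\in x_\alpha$. If $x,y\in\G$ and
$x_\alpha=y_\beta$, then $\alpha=c(x)$ if and only if $\beta=c(y)$. Hence the
involution $(x,s)\mapsto(x,s\mathbin{\triangle}\{c(x)\})$ preserves $R$. It
commutes with $G$, so it extends to an automorphism of $N[\G,\{0,1\}]$ that
fixes $\G$ pointwise and exchanges $0$ and $1$. Thus $p\rest\G=q\rest\G$.

\emph{Proof of} (b). If $p=q$, there is an isomorphism
$h:N[\F^*,\{0\}]\to N[\F^*,\{1\}]$ over $\F^*$. Write
$h(x,\emptyset)=(x,s_x)$, so that $|s_x|$ is odd. Since
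$(x,\emptyset)\mathrel{R}(y,\emptyset)$ for all $x$ and $y$, we also have
$(x,s_x)\mathrel{R}(y,s_y)$. Every member of $\A$ occurs in some list, so there
is a well-defined function $m:\A\to\mathbb{Z}/2\mathbb{Z}$ with
\[
m(x_\alpha)=1\iff\alpha\in s_x .
\]
In each list in $\F^*$, a finite odd number of entries have value $1$. The lists
$\seq{A,\emptyset,\emptyset,\dots}$ show that $m(\emptyset)=0$, and that
$m(A)=1$ whenever $A\in\A$ includes a member of $\B$. Suppose that $A$ is the
disjoint union of sets $A_\alpha\in\A$ for $\alpha<\sigma$. Comparing the lists
$\seq{D\setminus A,A_0,A_1,\dots}$ and $\seq{D\setminus A,A,\emptyset,\dots}$,
we see that
\begin{equation}\label{add}
\text{only finitely many $m(A_\alpha)$ are nonzero, and }
m(A)=\sum_{\alpha<\sigma}m(A_\alpha).
\end{equation}

Call a member of $\A$ \emph{null} if $m$ vanishes on all of its subsets in $\A$.
By \eqref{add}, the null sets form a $\sigma^+$-complete ideal of $\A$. The set
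$D$ is not null, as $m(D)=1$. For $B\in\B$ the set $D\setminus B$ is null, as
$m(A)=m(A\cup B)-m(B)=0$ for every $A\in\A$ disjoint from $B$.

Some non-null $Z\in\A$ cannot be split into two non-null members of $\A$.
Otherwise repeated splitting would give infinitely many disjoint non-null sets,
each with a subset of value $1$, contrary to \eqref{add}. Let
$U=\{A\in\A\mid Z\setminus A\text{ is null}\}$. Then $U$ includes $\B$, omits
$\emptyset$, is closed under intersections of $\sigma$ many sets, and contains
$A$ or $D\setminus A$ for each $A\in\A$. The supersets of members of $U$ form
the required filter.
\end{proof}

\end{document}
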